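# Sharp rank bounds for surgeries on (1,1) knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Heegaard Floer rank of large surgeries on any (1,1) knot, above and below, by a count of arcs in its diagram. Both bounds are sharp for every value of the count. The first two values give the theorems of Greene–Lewallen–Vafaee and Binns–Zhou. We also characterize the next case, rank |H₁|+4, answering a question of Zou, and show that the analogous characterization fails in every higher rank.

## 1. Introduction

Let K be a (1,1) knot in Y, where Y is S³ or a lens space. We work over 𝔽 = ℤ/2. Define δ₊ and δ₋ by

$$\dim\widehat{HF}(Y_{\pm m}(K))=|H_1(Y_{\pm m}(K))|+2\delta_\pm\qquad(m\gg0),$$

and put δ = min(δ₊, δ₋). Thus δ = 0 for L-space knots and δ = 1 for almost L-space knots.

Let 𝓗 = (α, β, z, w) be a diagram of K on Σ = ℝ²/ℤ². Assume it is *reduced*, meaning that every two-sided region of Σ∖(α∪β) contains a basepoint. Make α horizontal, and orient β so that its upward crossings of α outnumber its downward crossings. The excess is h = |H₁(Y)|.

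Let α̃ be the x-axis, and let β₁, …, β_h represent the lifts of β modulo horizontal translation. An *upper arc* is a compact component of the intersection of some βᵢ with the closed upper half-plane. Let

- N₋ be the number of upper arcs that end to the left of where they start;
- N₊ be the number that end to the right;
- N = min(N₊, N₋).

The lower half-plane gives the same counts (Lemma 1). So 2N is the number of *inconsistent arcs in the universal cover* in the sense of [BZ].

**Previous results.** Greene, Lewallen and Vafaee [GLV] proved that δ = 0 if and only if N = 0.

Binns and Zhou [BZ] proved that δ = 1 if and only if N = 1, a condition equivalent to their "strong almost coherence". They also showed that the knot complex is then a sum of staircases and one box. Their proof uses Binns's classification of the complexes of almost L-space knots [B].

Zou [Z] classified the horizontal and vertical differentials of knots in S³ with δ₊ = 2, called knots of *height 4*, and asked how to recognize them among (1,1) knots.

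**New results.** The first theorem applies in every rank.

**Theorem A.** *The numbers N₊ and N₋ are invariants of (Y,K). If N₋ = 0, then δ₊ = 0. Otherwise*

$$N_-\;\le\;\delta_+\;\le\;N_-^2+N_--1 .$$

*The same holds with the signs exchanged. For every value N₋ ≥ 1, each bound is attained by a knot in S³.*

The two bounds coincide when N₋ = 1. So Theorem A contains the equivalences of [GLV] and [BZ] stated above. Its proof uses neither of them, nor [B].

The second theorem determines exactly how far those equivalences extend.

**Theorem B.**

1. *δ = 2 if and only if N = 2.*
2. *If N₊ > 0, then δ₊ = 2 if and only if N₋ = 2. A (1,1) knot in S³ has height 4 if and only if N₋ = 2 and N₊ > 0.*
3. *For every k ≥ 3 there are two (1,1) knots in S³ with (N₊, N₋) = (k, k+1), one with δ = k and the other with δ > k.*

*Hence "δ = k if and only if N = k" holds for all (1,1) knots precisely when k ≤ 2.*

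The third theorem extends the box of [BZ] to every (1,1) knot that is not an L-space knot. Put R = 𝔽[U,V]. The *box* B is the free R-complex with

$$\partial a=Ub+Vc,\qquad \partial b=Ve,\qquad \partial c=Ue,\qquad\partial e=0.$$

**Theorem C.** *If δ > 0, the knot Floer complex of K over R has B as a direct summand.*

## 2. Background

### Rainbows

Cutting Σ along α gives an annulus. In it, β consists of *through arcs*, which join the two boundary circles, and *rainbows*, which do not. Counting endpoints shows that the two circles carry equally many rainbows. There are none exactly when |α∩β| = h.

In a reduced diagram, an innermost rainbow surrounds a basepoint. So the rainbows form two nested families, the *z-rainbows* and the *w-rainbows*, on opposite sides of α. The β-sides of a four-sided region are two through arcs or two consecutive rainbows.

### The complex

Identify α∩β with the disjoint union of the sets α̃∩βᵢ. Call upward crossings *even* and downward crossings *odd*.

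A *bigon* is an embedded disc in ℝ² with two convex corners, bounded by a segment of α̃ and an arc of some βᵢ. It goes *from x to y* if its counterclockwise boundary runs along βᵢ from x to y. This fixes our orientation convention for Y. The opposite convention exchanges δ₊ and δ₋.

We say that a bigon is *above* or *below* α according to its position along its α-side. A bigon above α starts at its right corner, and a bigon below α starts at its left corner.

The two corners have opposite parity. Call the bigon *negative* if it goes from even to odd, and *positive* otherwise. The definitions give the following sign rule.

> **(S)** A bigon is negative exactly when it is above α and on the left of β, or below α and on the right of β.

In particular, an upper arc, lower arc or rainbow bounds a negative bigon exactly when it runs leftward. We give such an arc the sign of its bigon.

For x, y ∈ α̃∩βᵢ, consider the loop that goes from x to y along βᵢ and returns along α̃. Let n_z(x,y) and n_w(x,y) be its total winding numbers about the lifts of z and of w. Let d(x,y) ∈ 𝔽 count the bigons from x to y.

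The knot Floer complex C is the free R-module on α∩β with

$$\partial x=\sum_y d(x,y)\,U^{n_w(x,y)}V^{n_z(x,y)}\,y;$$

see [OS1, GMM]. Write d = d₋ + d₊ and ∂ = ∂₋ + ∂₊ according to the signs of the bigons.

Winding numbers are additive. So n_w(x,y) = I_w(x) − I_w(y) and n_z(x,y) = I_z(x) − I_z(y) for some integer functions I_w and I_z. These define a bigrading preserved by ∂, in which U and V have degrees (1,0) and (0,1). Consequently, given pairs (x_j, y_j), each on a common lift, the minors with sources {x_j} and targets {y_j} satisfy

$$\det\partial[\{x_j\},\{y_j\}]=\det d[\{x_j\},\{y_j\}]\cdot U^{\sum n_w(x_j,y_j)}V^{\sum n_z(x_j,y_j)}.\tag{1}$$

A region with 2m sides has Euler measure 1 − m/2. Euler measure is additive and equals 1/2 on a bigon. This gives:

> **(E)** In a reduced diagram, every bigon covers a basepoint. A bigon with n_z + n_w = 1 covers no region with more than four sides.

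We use three symmetries, all of which preserve parity.

- Rotating by π and reversing β preserves C and exchanges above and below.
- Reflecting in a vertical line mirrors (Y,K) and transposes ∂. It exchanges N₊ with N₋, and δ₊ with δ₋.
- Exchanging α and β preserves the set of bigons and transposes ∂.

### Two quoted results

**Cancellation** [dSRS, Chapter 11]. Ignore the basepoints, and remove by an isotopy a two-sided region going from x to y. The new differential is obtained by Gaussian elimination:

$$d^*(a,b)=d(a,b)+d(a,y)\,d(x,b).\tag{2}$$

In particular, its homology is unchanged.

**Large surgery** [OS3, Theorem 4.1]; see also [R]. The complex C/UV splits, according to the lift βᵢ and the grading I_z − I_w, into the complexes Â_ξ indexed by relative Spinᶜ structures. For m ≫ 0, the group $\widehat{HF}(Y_m(K))$ is the sum of |H₁(Y_m(K))| of the groups H(Â_ξ), including all those of dimension greater than one. Each Â_ξ has Euler characteristic one. Therefore

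$$\delta_+=\dim H_{\rm odd}(C/UV).\tag{3}$$

## 3. Arc counts and reduction

**Lemma 1.** *Suppose a sequence of removals of two-sided regions changes d into d\*. Let (x_j, y_j), for 1 ≤ j ≤ m, be the corners of the negative regions removed. Then*

$$\operatorname{rank} d_-=m+\operatorname{rank} d^*_-,\qquad \det d[X\cup\{x_j\},\,X'\cup\{y_j\}]=\det d^*[X,X']$$

*for any equally large sets X and X′ of remaining even and odd points. The analogous statement holds for positive regions.*

*Moreover, rank d₋ = N₋ and rank d₊ = N₊. Lower arcs give the same counts.*

*Proof.* It suffices to treat one removal. If the region is negative, (2) says that d\*₋ is the Schur complement of the entry d(x,y) = 1 in d₋. Both identities follow.

If the region is positive, (2) says that d\*₋ is a submatrix of d₋, which gives the determinant identity. The homology is unchanged, so rank d drops by one. Also rank d₊ drops by one, as d\*₊ is a Schur complement. Hence rank d₋ is unchanged.

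For the last assertion, repeatedly remove an innermost rainbow above α, until h points remain and the differential is zero. Each removal deletes one upper arc and leaves the endpoints of the others unchanged. So exactly N₋ removals are negative and N₊ are positive. The same argument works below α. ∎

Suppose 𝓗 is reduced and has rainbows. Let α′ be a core of the annulus Σ∖α that meets each through arc once and misses the discs cut off by the rainbows. Call

$$\mathcal H'=(\alpha',\beta,z,w)$$

the *reduction* of 𝓗. It represents a different knot in Y. Reductions of (1,1) diagrams are also used by Lyu [L], to construct foliations.

The curves α and α′ cut Σ into annuli A_z ∋ z and A_w ∋ w. Isotoping α across A_z removes the z-rainbows, innermost first, and slides the other intersection points along through arcs. In this way we regard α′∩β as a subset of α∩β.

**Lemma 2.** *The diagram 𝓗′ is reduced. For each sign ε, the number of z-rainbows of sign ε in 𝓗 is N_ε(𝓗) − N_ε(𝓗′). This number is positive whenever N_ε(𝓗) > 0. The same holds for w-rainbows.*

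*Proof.* Suppose 𝓗′ has a two-sided region with no basepoint. Its β-side meets α, because no arc of β∖α meets α′ twice. Some arc of α in the region then cuts off a two-sided region of 𝓗 with no basepoint. This is a contradiction.

The counts follow from Lemma 1, applied to the isotopies across A_z and across A_w. In particular, the two families contain equally many rainbows of sign ε.

Now let γ be an upper arc of sign ε, bounding a bigon D. Take the highest lift of α that meets γ. The parts of γ above this lift are lifts of rainbows, and an outermost one has D on its inner side. By (S), that rainbow has sign ε. ∎

So N₋ can be computed on the torus, by adding the numbers of negative z-rainbows in 𝓗, 𝓗′, 𝓗″, and so on.

## 4. Proof of Theorem A

Put

$$L_z=\dim H_{\rm odd}(C/U),\qquad L_w=\dim H_{\rm odd}(C/V).$$

Every statement about L_z has a counterpart for L_w, obtained by exchanging the basepoints.

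**Lemma 3.** *The 𝔽[V]-module H_odd(C/U) is a sum of exactly N₋ modules 𝔽[V]/V^ℓ with ℓ ≥ 1. In particular, L_z ≥ N₋. Moreover, L_z is the least exponent of V among the nonzero N₋ × N₋ minors of ∂₋ mod U.*

*Proof.* Setting U = 0 and V = 1 computes $\widehat{HF}(Y)$, which has dimension h. By (1), the rank of ∂ mod U is therefore

$$(|\alpha\cap\beta|-h)/2=N_++N_-.$$

By (1) and Lemma 1, the ranks of ∂₊ and ∂₋ mod U are at most N₊ and N₋. So equality holds in both cases.

There are N₊ + N₋ odd generators. Thus, modulo U, both ker ∂₊ and im ∂₋ have rank N₋. It follows that H_odd(C/U) is the torsion submodule of coker(∂₋ mod U).

The nonzero minors are powers of V by (1), and all entries are divisible by V by (E). Smith normal form now gives the result. ∎

Since H(C/U) is the knot invariant HFK⁻(Y,K), Lemma 3 shows that N₋ is an invariant. Mirroring shows the same for N₊.

The geometric core of the theorem is the following estimate.

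**Proposition 4.** *L_z ≤ N₋(N₋+1)/2.*

*Proof.* Call a pair x, y ∈ α̃∩βᵢ *short* if the segment between them projects injectively to α.

A short pair of 𝓗′ gives a short pair of 𝓗. The two loops defining its winding numbers differ by the boundary of a quadrilateral P, swept out by the segment as it crosses A_z. Because the pair is short, P embeds in A_z. So P contains no w and at most one z. Using primes for 𝓗′, we get

$$n_w(x,y)=n'_w(x,y),\qquad n_z(x,y)\le n'_z(x,y)+1.\tag{4}$$

Write n = N₋(𝓗). We claim that there are n short pairs (x_j, y_j), with x_j even and y_j odd, such that

$$\det d[\{x_j\},\{y_j\}]=1,\qquad n_w(x_j,y_j)=0,\qquad\sum_j n_z(x_j,y_j)\le \frac{n(n+1)}2.$$

We induct on n, the case n = 0 being trivial. If n > 0, then n′ = N₋(𝓗′) is less than n by Lemma 2. Take the n′ pairs that the induction provides for 𝓗′. Add the corner pairs of the n − n′ negative z-rainbows of 𝓗. These are short and have (n_w, n_z) = (0,1).

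The determinant is 1 by Lemma 1. By (4), every pair has n_w = 0, and

$$\sum_j n_z(x_j,y_j)\le (n-n')+\frac{n'(n'+1)}2+n'\le n+\frac{(n-1)n}2 .$$

This proves the claim. By (1), the corresponding minor of ∂₋ is a power of V with exponent at most n(n+1)/2. Apply Lemma 3. ∎

The next lemma is purely algebraic. It applies to any graded direct summand of C, with δ₊ defined by (3).

**Lemma 5.** *We have L_z ≤ δ₊ ≤ L_z + L_w. The second inequality is strict if δ₊ > 0.*

*Proof.* The second inequality follows from the exact sequence

$$0\to C/V\xrightarrow{U}C/UV\to C/U\to0.$$

In particular, δ₊ is finite.

Let M = H(C). For f = U, V or UV there is an exact sequence

$$0\to M_{\rm odd}/fM_{\rm odd}\to H_{\rm odd}(C/f)\to\ker(f|M_{\rm even})\to0.$$

Hence the R/(UV)-module

$$W=M_{\rm odd}/UVM_{\rm odd}\ \oplus\ \ker(UV|M_{\rm even})$$

has dimension δ₊. Also, L_z is the dimension of the cokernel of U on the first summand plus the dimension of its kernel on the second. The same holds for L_w and V. Therefore

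$$L_z=\delta_+-\operatorname{rank}(U|W),\qquad L_w=\delta_+-\operatorname{rank}(V|W).\tag{5}$$

This gives L_z ≤ δ₊.

We have VW ⊂ ker(U|W). The grading I_z − I_w is lowered by U and raised by V. If W ≠ 0, a nonzero element of lowest grading therefore lies in ker U but not in VW. Thus rank(U|W) + rank(V|W) < δ₊, and (5) gives δ₊ < L_z + L_w. ∎

Lemma 3, Proposition 4 and Lemma 5 give the inequalities of Theorem A, including the case N₋ = 0. Mirroring exchanges the signs.

**Sharpness.** Torus knots and two-bridge knots are (1,1) knots.

The mirror of an L-space knot in S³ of genus g ≥ 1 has a negative staircase as its complex [OS2]. For such a staircase, H(Â_s) has dimension 3 for |s| < g and dimension 1 otherwise. So

$$\delta_-=0,\qquad\delta_+=2g-1.\tag{6}$$

Consider the mirror of T(n+1, n+2). Its knot Floer homology has rank 2n+1, so N₊ + N₋ = n. Since N₊ ≤ δ₋ = 0, we have N₋ = n. Its genus is n(n+1)/2, so δ₊ = n² + n − 1.

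Next let J_k be the twist knot of determinant 4k+3, for k ≥ 0. With suitable chirality, its complex is that of the left-handed trefoil plus k boxes, by the structure theorem for thin knots [P].

We have H(B) = 𝔽. So each of B/U, B/V and B/UV has one-dimensional homology in each parity. Since B is self-dual, a box contributes 1 to each of N₊, N₋, L_z, L_w, δ₊ and δ₋. Thus J_k has

$$N_-=\delta_+=k+1,\qquad N_+=\delta_-=k.\tag{7}$$

This completes the proof of Theorem A. ∎

## 5. Proof of Theorem C

We now exchange the roles of α and β. An *edge* is a component of α∖β. A *rung* is an edge that is a rainbow in the annulus Σ∖β.

The rungs around z form a nested family E₁, E₂, …, listed innermost first. The rung E_j cuts off a disc F_j from that annulus. We call F_j a *finger*. It lifts to a bigon with (n_w, n_z) = (0,1), and we give E_j the sign of this bigon.

The finger F₁ is the two-sided region containing z. Each F_{j+1}∖F_j is a four-sided region. These regions form one of Lyu's sink and source tubes [L]. All the F_j lie on the same side of β.

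Lemmas 1 and 2, applied with α and β exchanged, give:

> **(F)** If N_ε > 0, some z-rung has sign ε.

Suppose δ > 0. Then N₊ and N₋ are both positive, by Theorem A. After rotating, assume that the z-rainbows are below α. By (E), we may write

$$\partial=U\Phi+V\Psi+(\text{terms of degree at least }2),$$

where Φ and Ψ are matrices over 𝔽.

**Step 1: ΦΨ ≠ 0.** The finger F₁ is below α. By (F) and (S), some finger is above α. Let F_{j+1} be the first such finger.

For i < j, the region F_{i+1}∖F_i lies above E_i and below E_{i+1}. Hence F_j has a lift F in the lower half-plane that meets α̃ only along its α-side.

The next region, Q, lies above both E_j and E_{j+1}, so it lies between two consecutive w-rainbows. Label their lifted endpoints u < u′ < v′ < v. Let G be the bigon under the inner rainbow, which joins u′ to v′.

We may assume that F is attached along [u,u′]. Otherwise we reflect, which is harmless because B is self-dual. Then F∪Q is a bigon from v to v′ counted by Ψ, and G is a bigon from v′ to u′ counted by Φ.

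We claim that this is the only contribution to the coefficient of u′ in ΦΨv. Let D₁ be a bigon from v to y counted by Ψ, and let D₂ be a bigon from y to u′ counted by Φ. The chains D₁ + D₂ and F + Q + G have the same boundary, so they are equal. In particular, D₁ ⊂ F∪Q∪G.

The β-side of D₁ therefore leaves v along the outer rainbow. In this direction, β meets α̃ at u, u′ and v′, and then leaves F∪Q∪G. So y is one of these three points. Parity excludes y = u′. If y = u, then D₁ = Q∪G contains w, which is not allowed. Hence y = v′, and the coefficient is 1.

**Step 2: splitting off the box.** Write ∂v = Ub′ + Vc′ with b′ and c′ homogeneous. Since ∂² = 0, there is a cycle e′ with ∂b′ = Ve′ and ∂c′ = Ue′. Comparing linear terms gives e′ ≡ ΦΨv modulo (U,V). We obtain a chain map f: B → C with f(a) = v and f(e) = e′.

Apply the same construction in the dual complex, to the basis element dual to u′. Dualizing gives a chain map g: C → B whose e-coordinate is the coefficient of u′. By Step 1, gf is homogeneous of degree zero and gf(e) = e.

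The four generators of B have distinct bidegrees, so gf is triangular with diagonal entries in 𝔽. Commuting with ∂ forces these entries to be equal, so all are 1. Thus gf is invertible and C ≅ B ⊕ ker g. ∎

## 6. Proof of Theorem B(1) and B(2)

**Proposition 6.** *If N₋ = 2 and N₊ > 0, then L_z = L_w = 2.*

*Proof.* By symmetry it suffices to treat L_z, and we may assume that the z-rainbows are below α. By Lemma 3, we need a 2 × 2 minor of ∂₋ equal to a power of V with exponent at most 2.

Two negative z-rainbows give such a minor, by Lemma 1 and (1). Exchanging α and β, so do two negative z-rungs. By Lemma 2 and (F), we may therefore assume that there is exactly one negative z-rainbow and exactly one negative z-rung.

Then N₋(𝓗′) = 1. By (F), the diagram 𝓗′ has a negative z-rung E ⊂ α′. Let F′ be its finger, going from x to y. By Lemma 1, (1) and (4), the pair (x,y) and the negative z-rainbow of 𝓗 give the minor

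$$V^{1+n_z(x,y)}.$$

It remains to show that n_z(x,y) ≤ 1.

The annulus A_z lies above α′. Let P ⊂ A_z be the quadrilateral above E, between the two through arcs at the ends of E. In 𝓗, the loop of (x,y) bounds F′ − P if F′ is above α′, and F′ + P if F′ is below α′. So we are done unless F′ is below α′ and z ∈ P. Suppose that this is the case.

The curve α misses E, so it meets F′ in edges with both ends on the β-side of F′. These edges are rungs of 𝓗. As F′ contains z but not w, they are the z-rungs E₁, …, E_j for some j. We have j ≥ 1, because no arc of β∖α meets α′ twice.

The rectangle of F′ between E and E_j lies in A_w. Its side E is on the top boundary of A_w, so E_j is on the bottom boundary. Hence F_j is below α. The finger F₁ is also below α, and both lie on the same side of β as F′. By (S), both E₁ and E_j are negative. Therefore j = 1.

Since N₊ > 0, (F) provides a second z-rung E₂. So the region of 𝓗 immediately above E₁ is the four-sided region F₂∖F₁.

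But this region contains E. It therefore contains the part of P outside the z-rainbows. Its β-sides then include two through arcs and the outermost z-rainbow, so it cannot be four-sided. This contradiction proves the proposition. ∎

Suppose N₋ = 2 and N₊ > 0. By Theorems A and C, we have C ≅ B ⊕ C₀. By Proposition 6, the summand C₀ has L_z = L_w = 1. Lemma 5 gives δ₊(C₀) = 1, so δ₊ = 2.

Conversely, if δ₊ = 2, Theorem A excludes both N₋ ≥ 3 and N₋ ≤ 1. This proves the first sentence of B(2).

If K ⊂ S³ has N₊ = 0, then δ₋ = 0. So K is trivial or satisfies (6), and in either case δ₊ ≠ 2. This proves the second sentence of B(2).

Finally, δ ≥ N always holds by Theorem A. Equality holds for N ≤ 1 by Theorem A, and for N = 2 by B(2) and its mirror. This proves B(1). ∎

## 7. Proof of Theorem B(3)

By (7), the knot J_k has (N₊, N₋) = (k, k+1) and δ = k. We now construct the other knot.

Fix k ≥ 3, and set q = k+2 and p = 4k+3. Note that p ≥ 3q. Mark points 1, …, p on α from left to right, with labels taken modulo p. Draw:

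- z-rainbows below α, joining j to 2q+1−j for 1 ≤ j ≤ q;
- w-rainbows above α, joining j to 4q−1−j for q ≤ j ≤ 2q−1;
- through arcs rising from j to 2q−1+j for 2 ≤ j ≤ q−1;
- through arcs rising from j to j−1 for 3q ≤ j ≤ p+1.

The through arcs match the unused endpoints in cyclic order, so all the arcs can be drawn disjointly.

Start upward at the point 2. For j = 2, …, q−1 in turn, the curve runs

$$j^{\uparrow}\to(2q-1+j)^{\uparrow}\to(2q-j)^{\downarrow}\to(j+1)^{\uparrow}.$$

It then closes up as

$$q^{\uparrow}\to(3q-1)^{\downarrow}\to(3q)^{\downarrow}\to\cdots\to p^{\downarrow}\to1^{\downarrow}\to(2q)^{\uparrow}\to(2q-1)^{\downarrow}\to2^{\uparrow}.$$

Every point is visited once, with 2k+2 upward and 2k+1 downward crossings. So this is a reduced diagram of a knot in S³. Its only rightward rainbows are q → 3q−1 and 1 → 2q.

**The arc counts.** Make the crossings orthogonal. Let θ be the continuous tangent angle along β, normalized to be zero at the point 2. From the itinerary:

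- θ = 0 at all even points;
- θ = π at the k+1 odd points q+1, …, 2q−1;
- θ = −π at the k odd points of S = {3q−1, …, p, p+1}.

A bigon from x to y satisfies θ(y) = θ(x) + π. So a bigon is positive exactly when its odd corner lies in S. Each odd point is the end of exactly one upper arc. Therefore N₊ = k and N₋ = k+1. In particular, δ₊ ≥ k+1 by Theorem A.

**The bound on δ₋.** We claim that every bigon starting at p has n_z + n_w ≥ 2.

If the bigon is above α, its α-side extends leftward from p to an even point. It therefore covers the region above the edge [3q−1, 3q]. If the bigon is below α, it covers the region below the edge [p, p+1]. Each of these regions has both a rainbow and a through arc among its sides, so it has more than four sides. The claim follows from (E).

The map ∂₊ vanishes on the generators outside S. So every nonzero k × k minor of ∂₊ mod U uses all of S as sources. All its entries are divisible by V, and those with source p are divisible by V². Its exponent is therefore at least k+1.

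Lemmas 3 and 5, applied to the mirror, give δ₋ ≥ k+1. Hence δ > k. ∎

## References

[B] F. Binns, *The CFK^∞ type of almost L-space knots*, arXiv:2303.07249.

[BZ] F. Binns and H. Zhou, *(1,1) almost L-space knots*, arXiv:2304.11475.

[dSRS] V. de Silva, J. Robbin and D. Salamon, *Combinatorial Floer homology*, Mem. Amer. Math. Soc. 230 (2014), no. 1080.

[GMM] H. Goda, H. Matsuda and T. Morifuji, *Knot Floer homology of (1,1)-knots*, Geom. Dedicata 112 (2005).

[GLV] J. Greene, S. Lewallen and F. Vafaee, *(1,1) L-space knots*, Compos. Math. 154 (2018).

[L] Q. Lyu, *(1,1) non-L-space knots are persistently foliar*, arXiv:2510.11533.

[OS1] P. Ozsváth and Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004).

[OS2] P. Ozsváth and Z. Szabó, *On knot Floer homology and lens space surgeries*, Topology 44 (2005).

[OS3] P. Ozsváth and Z. Szabó, *Knot Floer homology and rational surgeries*, Algebr. Geom. Topol. 11 (2011).

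[P] I. Petkova, *Cables of thin knots and bordered Heegaard Floer homology*, Quantum Topol. 4 (2013).

[R] K. Raoux, *τ-invariants for knots in rational homology spheres*, Algebr. Geom. Topol. 20 (2020).

[Z] S. Zou, *Knot Floer complexes of generalized L-space knots*, arXiv:2610.35305.
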